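\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\let\ka\kappa
\let\la\lambda
\let\Si\Sigma
\let\Om\Omega
\let\der\partial
\let\ge\geqslant
\let\le\leqslant
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\Imin}{I^{\min}}
\newcommand{\pii}{\pi\sqrt{-1}}
\newcommand{\zd}{\acute z}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\qKZ}{\textsl{qKZ}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}

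\begin{document}

\title[Hypergeometric mirror of a partial flag variety]
{A direct proof of the hypergeometric mirror theorem for a partial flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Partial flag varieties, quantum differential equations, \qKZ{} equations,
Jackson integrals}
\subjclass[2020]{14N35, 53D45, 33C70, 14M15}

\begin{abstract}
Tarasov and Varchenko showed that certain Jackson integrals, indexed by
equivariant $K$-classes of a partial flag variety, solve its equivariant quantum
differential equations together with a system of \qKZ{} difference equations, and
that they give all solutions of the differential equations. Their proof descends
from the cotangent bundle by a limit.

We give a short proof on the flag variety itself. The integrals obey an exchange
relation and a cyclic relation. These two relations imply the \qKZ{} equations and
reduce the differential equations to their first coordinate, which is checked by
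differentiating under the integral sign.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Mirror symmetry predicts that the quantum differential equations of a Fano variety
can be solved by integrals. For full flag varieties, A.\,Givental found such
solutions as oscillating integrals \cite{Gi}. For an arbitrary partial flag
variety $\F$, V.\,Tarasov and A.\,Varchenko found solutions of another type
\cite{TV}. These are sums of residues of a product of Gamma functions, there is one
solution $\Psi_P$ for each class $P\in K_T(\F)$, and as functions of the
equivariant parameters they also satisfy \qKZ{} difference equations.

The proof in \cite{TV} starts from the cotangent bundle $T^*\F$, where the
equations have an extra parameter $h$. For $T^*\F$ the difference equations are
taken from \cite{TV1}, and the differential equations from \cite{TV2}, where they
rest on two long identities for weight functions. After an analysis of the poles,
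the operators, the integrands, and the series are taken to the limit $h\to\infty$.
For Grassmannians there is also a reduction to projective spaces through the Satake
correspondence \cite{CV}. In this paper we prove the theorem directly, for all $\F$.

The idea can be seen for $\F=\C\mathbb P^{n-1}$, $n\ge2$. Let
$G(x)=\ka^{x/\ka}\,\Gamma(x/\ka)$, so that $G(x+\ka)=x\,G(x)$, and consider
\[
f_a(z;p)=\oint p_1^{t/\ka}\,p_2^{(z_1+\dots+z_n-t)/\ka}\,
\prod_{c=1}^nG(t-z_c)\,\prod_{c=1}^{a-1}(t-z_c)\,dt\,,\qquad a=1,\dots,n\,,
\]
where the contour surrounds all the poles. Since $t=z_1+(t-z_1)$, we have
\begin{equation}\label{first}
\ka\,p_1\,\der f_1/\der p_1=z_1f_1+f_2\,.
\end{equation}
For $z'=(z_n+\ka,z_1,\dots,z_{n-1})$, the functional equation for $G$ gives
\[
f_{a+1}(z')=p_2\,f_a(z)\quad(a<n)\,,\qquad f_1(z')=p_1\,f_n(z)\,.
\]
Evaluating \eqref{first} at $z'$, we get
$\ka\,p_1\,\der f_n/\der p_1=z_nf_n+(p_2/p_1)f_1$, which is the equation containing
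the quantum correction. Repeating the substitution gives all the other equations.
For a general $\F$, we use the transpositions of the $z_a$ in addition to this
rotation, and again everything follows from the analogue of \eqref{first}.

\begin{thm}[\cite{TV}]\label{intro}
For every $P\in K_T(\F)$, the function $\Psi_P$ is entire in the equivariant
parameters $z$ and in the logarithms of the quantum parameters, and it solves the
equivariant quantum differential equations and the \qKZ{} equations. For every $z$,
including $z=0$, a basis of $K_T(\F)$ gives a basis of solutions of the quantum
differential equations.
\end{thm}

The precise statement is Theorem \ref{main}. It contains the main theorem of
\cite{TV}, Theorem 6.17, together with Propositions 5.17 and 6.25 and
Corollary 5.19 there. As in \cite{TV}, some steps of the flag may have dimension
zero. No result of \cite{TV,TV1,TV2} is used. We quote only the facts of Schubert
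calculus listed in Section \ref{facts}. One of them is the equivariant quantum
Chevalley formula, which serves here, as in \cite{TV}, to write the equations down.

Several ingredients are known. The exchange and cyclic form of the \qKZ{} equations
goes back to \cite{Sm,FR}. It was applied to Jackson integrals in \cite{TV1}, and
used to recover a solution from one coordinate in \cite{DZ,KT}. The cyclic symmetry
of quantum Schubert calculus is due to \cite{Po,CMP}; see \cite{GK} for the affine
nil-Hecke action in the case of Grassmannians. Lemma \ref{nabla} is an elementary
counterpart of the theorem of \cite{GMP} that nonabelian shift operators commute
with the quantum connection. Such operators are applied to quantum $D$-modules of
flag varieties in \cite{Ch,Ta}. Lemmas \ref{Wex} and \ref{Wmin} appear in
\cite[Section 5.1]{TV} and are reproved here. Lemma \ref{shift} is the analogue for
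$\F$ of the special discrete differentials of \cite{TV2}. What seems to be new is
the derivation of the differential equations for the integrals from a single
coordinate, which replaces the identities of \cite{TV2} and the limit. We also
write the Jackson integrals as integrals over one periodic cycle, which replaces
the analysis of poles.

The paper is organized as follows. Section \ref{sec:eq} introduces the equations.
Section \ref{sec:rel} studies the exchange and cyclic relations, and
Section \ref{sec:int} constructs the integrals. Section \ref{sec:sol} proves the
theorem and deduces the Gamma theorem for the Levelt fundamental solution.

\section{Quantum differential and \qKZ{} equations}\label{sec:eq}

\subsection{Notations}
Fix $n,N\ge1$ and $\la\in\Z_{\ge0}^N$ with $\la_1+\dots+\la_N=n$. Set
$\la^{(i)}=\la_1+\dots+\la_i$. Fix $\ka\ne0$ and a value of $\log\ka$. The
variables are $z=(z_1,\dots,z_n)$ and $p=(p_1,\dots,p_N)$, and a function of $p$
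means a function of $\log p_1,\dots,\log p_N$. Call $z$ \emph{generic} if
$z_a-z_b\notin\ka\Z$ for $a\ne b$.

Let $\Ic$ be the set of words $I=I(1)\dots I(n)$ in which the letter $i$ occurs
$\la_i$ times. (In \cite{TV} a word is recorded as a partition of $\{1,\dots,n\}$.)
Let $\ell(I)$ be the number of pairs $a<b$ with $I(a)>I(b)$, and let $\Imin$ be the
nondecreasing word. A position $a$ is a \emph{descent} of $I$ if $I(a)>I(a+1)$.
The transpositions $s_{ab}$ and $s_a=s_{a,a+1}$ act on words and on $z$. Set
$\rho I=I(n)\,I(1)\dots I(n-1)$.

Let $V\subset(\C^N)^{\otimes n}$ be the span of the vectors
$v_I=v_{I(1)}\otimes\dots\otimes v_{I(n)}$, $I\in\Ic$, where $v_1,\dots,v_N$ is the
standard basis. For $f\in V$ write $f=\sum f_Iv_I$. Define $E_a v_I=v_{s_aI}$ if
$I(a)<I(a+1)$, and $E_av_I=0$ otherwise. Then $E_a^2=0$.

\subsection{Cohomology and $K$-theory}\label{facts}
Let $\F$ be the variety of flags $0=F_0\subset\dots\subset F_N=\C^n$ with
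$\dim F_i=\la^{(i)}$. Let $T$ be the diagonal torus and $L_1,\dots,L_n$ the
coordinate lines. We use complex coefficients and set
\[
z_a=c_1(L_a^*)\,,\qquad D_i=c_1\bigl((F_i/F_{i-1})^*\bigr)\in H^*_T(\F)\,,\qquad
\zd_a=[L_a^*]\in K_T(\F)\,.
\]
A word $J$ labels the fixed point $F_i=\bigoplus_{J(a)\le i}L_a$. The tangent
weights at $J$ are the $z_a-z_b$ with $J(a)<J(b)$, and $D_i|_J=\sum_{J(a)=i}z_a$.
Let $Y_I$ and $Y^I$ be the closures of the orbits of the point $I$ under the upper
and the lower triangular group, and let $\Oc^I$ be the class of the structure sheaf
of $Y^I$. We use the following three facts.

\smallskip\noindent
{\bf (F1)} \emph{Schubert bases}, see \cite{KK,MNS}. The classes $[Y_I]$ and
$[Y^I]$ are dual bases of $H_T^*(\F)$ over $\C[z]$, and the $\Oc^I$ are a basis of
$K_T(\F)$ over $\C[\zd^{\pm1}]$. The restrictions of $[Y^I]$ and $\Oc^I$ to $J$
vanish unless $J=I$ or $\ell(J)>\ell(I)$, and
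\[
[Y^J]|_J=\prod_{a<b,\ J(a)>J(b)}(z_b-z_a)\,,\qquad
\Oc^J|_J=\prod_{a<b,\ J(a)>J(b)}(1-\zd_a/\zd_b)\,.
\]
Every $K$-class is a Laurent polynomial in $\zd$ and in the $K$-theoretic Chern
roots of $F_1^*,\dots,F_{N-1}^*$, symmetric in the roots of each bundle.

\smallskip\noindent
{\bf (F2)} \emph{The symmetric group}, see \cite{MNS}. Permutation matrices act on
$\F$, and so $S_n$ acts on $H_T^*(\F)$, with $(s_a\xi)|_{s_aJ}=s_a(\xi|_J)$. This
action permutes the $z_a$, fixes the $D_i$, and preserves the quantum product. We
have $s_a[Y_I]=[Y_I]$ unless $I(a)<I(a+1)$, and $s_a[Y^I]=[Y^I]$ unless
$I(a)>I(a+1)$. In the excluded cases, respectively,
\[
s_a[Y_I]=[Y_I]-(z_a-z_{a+1})[Y_{s_aI}]\,,\qquad
s_a[Y^I]=[Y^I]+(z_a-z_{a+1})[Y^{s_aI}]\,.
\]

\smallskip\noindent
{\bf (F3)} \emph{The Chevalley formula} \cite[Theorem 6.4]{Mi}. The $T$-invariant
curves $C$ through the point $I$ correspond to the pairs of positions $(a,b)$ with
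$k=I(a)<l=I(b)$. Such a curve joins $I$ to $s_{ab}I$. It has
$D_i\cdot C=\delta_{ik}-\delta_{il}$ and
$c_1(\F)\cdot C=\la_k+2\la_{k+1}+\dots+2\la_{l-1}+\la_l$, and we write its quantum
parameter as $p_l/p_k$. The quantum product is
\begin{equation}\label{chev}
D_i*[Y_I]=D_i|_I\,[Y_I]+{\sum}'(D_i\cdot C)\,[Y_{s_{ab}I}]
+{\sum}''(D_i\cdot C)\,\frac{p_l}{p_k}\,[Y_{s_{ab}I}]\,.
\end{equation}
The first sum is over the curves with $\ell(s_{ab}I)=\ell(I)-1$, and the second is
over those with $\ell(s_{ab}I)=\ell(I)-1+c_1(\F)\cdot C$.

\subsection{Differential equations}
Identify $V\otimes\C[z]$ with $H_T^*(\F)$ by $v_I\mapsto[Y_I]$, and let $X_i(z;p)$
be the operator $D_i\,*$ on $V$. The \emph{quantum differential equations} are
\begin{equation}\label{qde}
\nabla_if=0\,,\qquad \nabla_i=\ka\,p_i\frac{\der}{\der p_i}-X_i(z;p)\,,\qquad
i=1,\dots,N\,.
\end{equation}

Put the positions $1,\dots,n$ on an oriented circle. Call a pair $(a,b)$ with
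$I(a)<I(b)$ \emph{admissible} if the open arc from $b$ to $a$ carries no letter of
the interval $[I(a),I(b)]$. Let $\chi(a,b)$ be $1$ if $a<b$, and $0$ otherwise.

\begin{lem}\label{cyclicX}
We have
\begin{equation}\label{X}
X_iv_I=\sum_{I(a)=i}z_a\,v_I+\sum_{(a,b)\ \mathrm{admissible}}
(\delta_{i,I(a)}-\delta_{i,I(b)})\,
\Bigl(\frac{p_{I(b)}}{p_{I(a)}}\Bigr)^{\chi(a,b)}v_{s_{ab}I}\,.
\end{equation}
Moreover, for $m=\la^{(i)}$ and $f\in V$,
\begin{equation}\label{row}
\bigl((X_1+\dots+X_i)f\bigr)_{\Imin}=(z_1+\dots+z_m)\,f_{\Imin}+f_{s_m\Imin}\,,
\end{equation}
where the last term is omitted if $m=0$ or $m=n$.
\end{lem}

\begin{proof}
In the notation of (F3), give weight $1$ to the letters $k,l$, weight $2$ to the
letters strictly between them, and weight $0$ to the others. The whole word has
weight $c_1(\F)\cdot C$. Let $r$ be the weight of the open arc from $b$ to $a$.
If $b<a$, the transposition decreases the length, and $\ell(s_{ab}I)=\ell(I)-1-r$.
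If $a<b$, it increases the length, and $\ell(s_{ab}I)=\ell(I)-1+c_1(\F)\cdot C-r$.
In both cases $C$ contributes to \eqref{chev} exactly when $r=0$. This proves
\eqref{X}.

Off the diagonal, $v_{\Imin}$ can appear only in the first sum of \eqref{chev},
with $I=s_c\Imin$ of length one. Its coefficient in $(X_1+\dots+X_i)v_I$ is $1$ if
$\Imin(c)\le i<\Imin(c+1)$, that is, if $c=m$, and is $0$ otherwise.
\end{proof}

The duals in the definition of $z_a$ and $D_i$ fix the signs so that \eqref{X} is
exactly the operator $X_i^\circ$ of \cite[Section 3.2]{TV}.

\subsection{Difference equations}
Let $R(u)=\Pi+u\sum_{i<j}e_{ii}\otimes e_{jj}$, where $\Pi$ is the flip of
$\C^N\otimes\C^N$ and the $e_{ii}$ are matrix units. Superscripts indicate tensor
factors, and $p^{(a)}v_I=p_{I(a)}v_I$. The \emph{\qKZ{} equations} of \cite{TV} are
\begin{gather}\label{qkz}
f(z_1,\dots,z_a+\ka,\dots,z_n)=K_a\,f(z)\,,\qquad a=1,\dots,n\,,\\
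\notag
\begin{aligned}
K_a={}&R^{(a,a-1)}(z_a-z_{a-1}+\ka)\cdots R^{(a,1)}(z_a-z_1+\ka)\\
&\times p^{(a)}\,R^{(a,n)}(z_a-z_n)\cdots R^{(a,a+1)}(z_a-z_{a+1})\,.
\end{aligned}
\end{gather}

\section{Exchange and cyclic relations}\label{sec:rel}

Call a $V$-valued entire function $f(z;p)$ \emph{invariant} if
\begin{alignat}{2}
f(s_az)&=\bigl(1+(z_a-z_{a+1})E_a\bigr)f(z)\,,&\qquad&a=1,\dots,n-1\,,\tag{E}\label{E}\\
f_{\rho I}(z_n+\ka,z_1,\dots,z_{n-1})&=p_{I(n)}\,f_I(z)\,,&&I\in\Ic\,.\tag{C}\label{C}
\end{alignat}
In coordinates, \eqref{E} says that $f_I(s_az)-f_I(z)$ equals
$(z_a-z_{a+1})f_{s_aI}(z)$ if $a$ is a descent of $I$, and is zero otherwise.

\begin{lem}\label{toqkz}
An invariant function solves the \qKZ{} equations.
\end{lem}

\begin{proof}
For an ordering $\sigma=\sigma_1\dots\sigma_n$ of $1,\dots,n$, let $f^\sigma(z)$ be
the vector $f(z_{\sigma_1},\dots,z_{\sigma_n})$ with its $r$-th tensor factor moved
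to the place $\sigma_r$ for each $r$. Since
$R^{(a,a+1)}(u)=\Pi^{(a,a+1)}(1+uE_a)$, the relations \eqref{E} and \eqref{C} give
\[
f^{\dots cb\dots}(z)=R^{(b,c)}(z_b-z_c)\,f^{\dots bc\dots}(z)\,,\qquad
f^{a\dots}(z_1,\dots,z_a+\ka,\dots,z_n)=p^{(a)}f^{\dots a}(z)\,.
\]
Start with the ordering $1\dots n$. Move $a$ to the right end by the first formula,
to the left end by the second, and back to its place by the first. The product of
the resulting factors is $K_a$.
\end{proof}

\begin{lem}\label{nabla}
If $f$ is invariant, then so is $\nabla_if$.
\end{lem}

\begin{proof}
By (F2), the transposition $s_a$ acts on $V$-valued functions by
$f(z)\mapsto\bigl(1-(z_a-z_{a+1})E_a\bigr)f(s_az)$. So \eqref{E} says that $s_a$
fixes $f$. Also by (F2), $s_a$ commutes with $D_i\,*$, and hence with $\nabla_i$.

Write \eqref{C} as $f(z')=Qf(z)$, where $z'=(z_n+\ka,z_1,\dots,z_{n-1})$ and
$Qv_I=p_{I(n)}v_{\rho I}$. Since $p_i\,\der Q/\der p_i=Q\,e_{ii}^{(n)}$, we have to
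show that
\[
X_i(z')\,Q\,v_I=Q\,\bigl(X_i(z)+\ka\,e_{ii}^{(n)}\bigr)v_I\,.
\]
The terms coming from the diagonal part of \eqref{X} agree. Rotation matches the
admissible pairs of $I$ with those of $\rho I$. The pair $(a,b)$ contributes to
each side the vector $(\delta_{i,I(a)}-\delta_{i,I(b)})\,v_{\rho s_{ab}I}$ times a
monomial in $p$. On both sides this monomial is $p_{I(b)}$ if $n\in\{a,b\}$, and
$p_{I(n)}(p_{I(b)}/p_{I(a)})^{\chi(a,b)}$ otherwise.
\end{proof}

\begin{lem}\label{unique}
If $f$ is invariant and $f_{\Imin}=0$, then $f=0$.
\end{lem}

\begin{proof}
Let $\mathcal Z$ be the set of words $I$ with $f_I=0$ identically. By \eqref{C} it
is stable under rotation. By \eqref{E} it is stable under moving a letter to the
left past a neighbor that is at least as large.

We show by induction on $r$ that $\mathcal Z$ contains every word obtained from
$\Imin$ by permuting the first $r$ letters. This is true for $r=0$. A word for
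$r+1$ has the form $x'c\,x''y$, where $c$ is the $(r+1)$-st letter of $\Imin$, the
word $y$ is the part of $\Imin$ after it, and $x'x''$ is a permutation of the first
$r$ letters. By induction $x''x'c\,y\in\mathcal Z$. Rotation gives
$x'c\,y\,x''\in\mathcal Z$, and moving the letters of $x''$ past $y$ gives
$x'c\,x''y\in\mathcal Z$. The case $r=n$ is the lemma.
\end{proof}

\section{Weight functions and Jackson integrals}\label{sec:int}

\subsection{Weight functions}
For $i=1,\dots,N-1$, take a group of variables
$t^{(i)}=(t^{(i)}_1,\dots,t^{(i)}_{\la^{(i)}})$. Let $t$ be the collection of all
these variables and $d$ their number. Set $t^{(N)}=z$, and let $t^{(0)}$ and
$t^{(N+1)}$ be empty. Let $\tau_i$ be the sum of the variables of $t^{(i)}$. Let
$\Sg=\prod_{i<N}S_{\la^{(i)}}$ act on $t$, let $\Sym$ be the sum over $\Sg$, and
set $\Delta=\prod_{i<N}\prod_{a<b}(t^{(i)}_b-t^{(i)}_a)$.

Given a word $I$, attach the variables of $t^{(i)}$, in their order, to the
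positions $a$ with $I(a)\le i$. Let $\Si_I$ be the point where each variable
attached to $a$ equals $z_a$. The \emph{weight function} is the polynomial
\[
W_I(t;z)=\Sym U_I\,,\qquad U_I=\Delta^{-1}\prod(x-y)\,,
\]
where the product is over all $x\in t^{(i)}$, $y\in t^{(i+1)}$, $i<N$, such that
the position of $y$ is smaller than the position of $x$. This is the function
$W_I^\circ$ of \cite{TV}.

Write $t^{(N-1)}=x=(x_1,\dots,x_k)$ and $(u|z)^j=(u-z_1)\cdots(u-z_j)$. Let $I'$ be
the word $I$ with the letters $N$ deleted, and let $a_1<\dots<a_k$ be the positions
of the remaining letters. By definition,
\begin{equation}\label{rec}
W_I=\Sym_x\biggl(\frac{\prod_{r=1}^k(x_r|z)^{a_r-1}}{\prod_{r<s}(x_s-x_r)}\;
W_{I'}(t^{(1)},\dots,t^{(N-2)};x)\biggr)\,,
\end{equation}
and $W_I=1$ for $N=1$. The next two lemmas are proved by induction on $N$. Set
$\delta_ag=\bigl(g(s_az)-g(z)\bigr)/(z_a-z_{a+1})$.

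\begin{lem}\label{Wex}
If $a$ is a descent of $I$, then $\delta_aW_I=W_{s_aI}$. Otherwise $\delta_aW_I=0$.
\end{lem}

\begin{proof}
We have $\delta_a(u|z)^a=(u|z)^{a-1}$, and the other $(u|z)^j$ are symmetric in
$z_a,z_{a+1}$. So $\delta_aW_I=0$ if $I(a+1)=N$. Otherwise $a+1=a_r$ for some $r$,
and $\delta_a$ replaces the product $\prod_s(x_s|z)^{a_s-1}$ in \eqref{rec} by its
quotient $g$ by $x_r-z_a$. If $I(a)=N$, the result is $W_{s_aI}$.

If $I(a)<N$, then $a=a_{r-1}$ and $g$ is symmetric in $x_{r-1},x_r$. Let
$W'=\delta_{r-1}W_{I'}$, the operator acting on $x$. The difference
$W_{I'}-(x_r-z_a)W'$ is also symmetric in $x_{r-1},x_r$, so $g$ times this
difference is killed by antisymmetrization. Hence $\delta_aW_I$ is the right-hand
side of \eqref{rec} with $W'$ in place of $W_{I'}$. Apply the induction hypothesis
to $W'$.
\end{proof}

\begin{lem}\label{Wmin}
We have $W_{\Imin}=1$, and $W_I(\Si_{\Imin};z)=0$ for $I\ne\Imin$. If
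$m=\la^{(i)}>0$ and $\la_{i+1}>0$, then $W_{s_m\Imin}=\tau_i-(z_1+\dots+z_m)$.
\end{lem}

\begin{proof}
Let $\mathcal L(g)$ be the right-hand side of \eqref{rec} with $a_r=r$ for all $r$
and with $g$ in place of $W_{I'}$. By the Vandermonde formula, $\mathcal L(g)=g$
for $g$ symmetric in $x$. Also $\mathcal L(x_r-z_r)=0$ for $r<k$, since this is a
determinant with two equal rows.

The first claim follows at once. For the third claim with $i<N-1$, we have $m<k$
and $W_{s_m\Imin}=\mathcal L(\tau_i-x_1-\dots-x_m)=\tau_i-z_1-\dots-z_m$. For
$i=N-1$, we have $m=k$ and
$W_{s_m\Imin}=\mathcal L(x_k-z_k)=\mathcal L\bigl(\sum_r(x_r-z_r)\bigr)=\sum_r(x_r-z_r)$.

For the second claim, put $x=(z_1,\dots,z_k)$ in \eqref{rec}. Since $(z_c|z)^j=0$
for $c\le j$, all terms vanish if $a_k>k$. If $a_k=k$, only the identity
permutation contributes, and it gives $W_{I'}$.
\end{proof}

\begin{cor}\label{schub}
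We have $W_I(\Si_J;z)=[Y^I]|_J$. Hence the class of the fixed point $J$ is
$[J]=\sum_IW_I(\Si_J;z)\,v_I$.
\end{cor}

\begin{proof}
The equality holds for $J=\Imin$ by Lemma \ref{Wmin} and (F1). By Lemma \ref{Wex}
and (F2), the families $W_I$ and $[Y^I]$ transform under $s_a$ by the same
formulae. So if the equality holds for all $I$ at $J$, it holds for all $I$ at
$s_aJ$. The second claim follows by duality of the Schubert bases.
\end{proof}

Thus $W_I$, evaluated on the Chern roots of the $F_i^*$, is the class $[Y^I]$.
Applying the longest permutation, we see that $v_I\mapsto[Y_I]$ is the stable
envelope map of \cite[Section 6.2]{TV}.

\subsection{Master function}
Recall $G(x)=\ka^{x/\ka}\,\Gamma(x/\ka)$. It has simple poles on $\ka\Z_{\le0}$,
with residue $\ka$ at zero, and
\begin{equation}\label{G}
G(x+\ka)=x\,G(x)\,,\qquad G(x)\,G(-x)=-\frac{\pi\ka}{x\sin(\pi x/\ka)}\,.
\end{equation}
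In this notation the \emph{master function} $\Phi^\circ_\la$ of \cite{TV} is
\[
\Phi=\prod_{i=1}^Np_i^{(\tau_i-\tau_{i-1})/\ka}\;\prod_{i=1}^{N-1}
\frac{\prod_{a,c}G(t^{(i)}_a-t^{(i+1)}_c)}{\prod_{a\ne b}G(t^{(i)}_a-t^{(i)}_b)}\,.
\]
It is symmetric in each group $t^{(i)}$ and in $z$.

Let $1\le k\le j\le N$. Choose one variable $u_s$ in each group $t^{(s)}$ with
$k\le s\le j$. For every $s$, let $y^{(s)}$ be the set of variables of $t^{(s)}$
that were not chosen. For a set of variables $y$, write
$(u-y)=\prod_{x\in y}(u-x)$ and $(y-u)=\prod_{x\in y}(x-u)$. Set
\[
A=\prod_{s=k}^j\frac{(u_s-y^{(s+1)})}{(u_s-y^{(s)})}\,,\qquad
B=\prod_{s=k}^j\frac{(y^{(s-1)}-u_s)}{(y^{(s)}-u_s)}\,,
\]
where the denominators with $s=N$ are omitted.

\begin{lem}\label{shift}
The simultaneous shift of $u_k,\dots,u_j$ by $\ka$ takes $\Phi B$ to
$(p_k/p_{j+1})\,\Phi A$. Here $p_{N+1}=1$.
\end{lem}

\begin{proof}
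By \eqref{G}, multiplying $\Phi$ by $B$ adds $\ka$ to the argument of every factor
$G(x-u_s)$ with $x$ not chosen. Multiplying $\Phi$ by $A$ does the same for the
factors $G(u_s-x)$. The shift turns the first product of Gamma functions into the
second, since it fixes the differences $u_s-u_{s+1}$. It multiplies the powers of
$p$ by $p_k/p_{j+1}$.
\end{proof}

\subsection{Jackson integrals}
For generic $z$ and an $\Sg$-symmetric polynomial $g(t;z)$, set
\[
\Mc_J(g)=\ka^{-d}\sum_{l\in\Z^d}\Res_{\,t=\Si_J-l\ka}\,(\Phi g)\,,
\]
where the iterated residue is taken first in $t^{(N-1)}$, then in $t^{(N-2)}$, and
so on.

Let $P\in K_T(\F)$. Represent $P$ by a Laurent polynomial as in (F1). Replace the
Chern roots of $F_i^*$ by $e^{2\pii\,t^{(i)}_a/\ka}$, and $\zd_a$ by
$e^{2\pii\,z_a/\ka}$. We get a function $\hat P(t;z)$ that is $\Sg$-symmetric and
$\ka$-periodic in every variable. Its value $P_J=\hat P(\Si_J;z)$ is the
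restriction of $P$ to the point $J$.

Take any $z^0\in\C^n$ and set $Z=\{z^0_1,\dots,z^0_n\}+\ka\Z$. Choose
$\varepsilon>0$ such that distinct points of $Z$ are more than $4N\varepsilon$
apart. Let each variable of $t^{(i)}$ run counterclockwise over all the circles of
radius $(N-i)\varepsilon$ with centers in $Z$. This defines a cycle $\mathcal C$,
a countable union of tori. For $g\in\Delta^{-1}\C[t,z]$, and for $z$ with all
coordinates within $\varepsilon/2$ of $Z$, set
\begin{equation}\label{av}
\av g=\frac1{|\Sg|\,(2\pii\,\ka)^d}\int_{\mathcal C}\Phi\,\hat P\,g\,dt\,.
\end{equation}
The cycle is preserved by $\Sg$ and by the shift of any variable by $\ka$. The
domain of $z$ is also preserved by permutations and shifts.

\begin{prop}\label{conv}
The integral \eqref{av} converges absolutely and locally uniformly in $z,\log p$.
For generic $z$,
\begin{equation}\label{res}
\av g=|\Sg|^{-1}\sum_JP_J\,\Mc_J(\Sym g)\,.
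\end{equation}
Therefore $\av g$ does not depend on $z^0,\varepsilon$ and is an entire function of
$z,\log p$.
\end{prop}

\begin{proof}
By \eqref{G}, the integrand is the product of an entire function, the factors
$G(t^{(i)}_a-t^{(i+1)}_c)$, and the factors $\sin(\pi(t^{(i)}_a-t^{(i)}_b)/\ka)$,
$a<b$. On $\mathcal C$ the arguments of $G$ stay at distance at least
$\varepsilon/2$ from $\ka\Z$. So the integral over each torus is holomorphic in $z$.

Let $z$ be generic and integrate over $t^{(N-1)}$ first. The poles that depend on
$t^{(N-2)}$ lie on the larger circles. So only the simple poles
$t^{(N-1)}_a\in z_c+\ka\Z_{\le0}$ contribute, and because of the sines, different
$a$ must use different $c$. The resulting values of $t^{(N-1)}$ are again distinct
modulo $\ka\Z$ and within $\varepsilon/2$ of $Z$, so the argument can be repeated.
It shows that the integral over a torus is a sum of iterated residues at the points
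$\sigma(\Si_J-l\ka)$ that the torus encloses, with $\sigma\in\Sg$, $J\in\Ic$. If we
index the variables by their positions in $J$, the only $l$ that occur satisfy
\begin{equation}\label{cone}
l^{(i)}_a\ge l^{(i+1)}_a\quad\text{for}\ \ J(a)\le i<N\,,\qquad l^{(N)}_a=0\,.
\end{equation}
This gives \eqref{res}, once convergence is known.

For convergence, let $z$ vary near one point of $Z^n$. We may discard the tori that
enclose no such pole, since their integrals vanish for generic $z$, and hence for
all $z$. Consider the torus with data $\sigma,J,l$, and let
$L=1+\max l^{(i)}_a$. For $x$ in a compact subset of $\C\setminus\ka\Z$ and an
integer $r$ with $|r|\le L$, the functional equation \eqref{G} and the inequality
$L^{|r|}/|r|!\le e^L$ give $|G(x+r\ka)|\le M^LL^r$ with a constant $M$. We apply
this to the factors $G(t^{(i)}_a-t^{(i+1)}_c)$. The exponents $r$ add up to
\[
\sum_{i<N}\sum_{a,c}\,(l^{(i+1)}_c-l^{(i)}_a)
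=-\sum_{i<N}(\la_i+\la_{i+1})\sum_al^{(i)}_a\,\le\,1-L\,.
\]
The inequality holds because, by \eqref{cone}, the largest coordinate of $l$ is
some $l^{(i)}_a$ with $i=J(a)$, and then $\la_i\ge1$. All other factors of the
integrand grow at most exponentially in $L$. So the integrand is $O(M_1^LL^{-L})$
for a constant $M_1$, while the number of tori with a given $L$ is polynomial
in $L$.
\end{proof}

\section{Solutions of the quantum differential and \qKZ{} equations}\label{sec:sol}

\subsection{Main theorem}
Let $\Om=\exp\sum p_j/(\ka p_k)$, the sum being over the pairs $k<j$ with $\la_k=1$
and $\la_{k+1}=\dots=\la_j=0$. Thus $\Om=1$ if all $\la_i$ are positive. Following
\cite{TV}, define for generic $z$
\[
\Psi_J=\Om\sum_I\Mc_J(W_I)\,v_I\,,\qquad \Psi_P=\sum_JP_J\,\Psi_J\,.
\]
Let $\nu_i$ be the number of words $J$ with $J(1)=i$, and $\nu$ the number of words
with $J(1)<J(2)$.

\begin{thm}\label{main}
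Let $P\in K_T(\F)$.
\begin{enumerate}
\item[(i)] The function $\Psi_P$ extends to an entire function of $z,\log p$.
\item[(ii)] It solves the quantum differential equations \eqref{qde} and the \qKZ{}
equations \eqref{qkz}.
\item[(iii)] The determinant of the vectors $\Psi_{\Oc^I}$, $I\in\Ic$, in the basis
$(v_I)$ equals
\begin{equation}\label{det}
\prod_{i=1}^Np_i^{\,\nu_i(z_1+\dots+z_n)/\ka}\,
\prod_{a<b}\Bigl(-2\pii\,\ka\;e^{\pii\,(z_a-z_b)/\ka}\Bigr)^{\nu}.
\end{equation}
Hence these functions form a basis of solutions of \eqref{qde} for every
$z\in\C^n$. The map $P\mapsto\Psi_P$ is injective, and at $z=0$ it induces an
isomorphism of $K(\F)$ onto the space of solutions of the nonequivariant quantum
differential equations.
\end{enumerate}
\end{thm}

By Proposition \ref{conv}, we have $\Psi_P=\Om\sum_I\av{W_I}\,v_I$. This proves (i).

\subsection{Proof of item (ii)}
Multiplying $P$ by a Laurent polynomial in $\zd$ multiplies $\Psi_P$ by a
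$\ka$-periodic function of $z$, and this preserves both systems. So we may assume
that $\hat P$ does not depend on $z$. Then $\Phi\hat P$ is symmetric in $z$.

\begin{lem}\label{inv}
The function $\Psi_P$ is invariant.
\end{lem}

\begin{proof}
Relation \eqref{E} follows from Lemma \ref{Wex}. For \eqref{C}, take $k=I(n)$ and
$j=N$ in Lemma \ref{shift}, and let $u_s$ be the last variable of $t^{(s)}$. In
particular, $u_N=z_n$. Let $\bar I$ be the word $I$ without its last letter, and let
$\bar U$ be the function $U_{\bar I}$ of the variables $y^{(s)}$. By the definition
of $U_I$, we have $U_I=\bar UA$. Likewise, $U_{\rho I}$ becomes $\bar UB$ when each
$u_s$ is put first in its group. By the symmetries of the cycle and
Lemma \ref{shift},
\[
\av{U_{\rho I}}(z_n+\ka,z_1,\dots,z_{n-1})=\av{\bar UB}(z_1,\dots,z_{n-1},z_n+\ka)
=p_k\,\av{U_I}(z)\,.
\]
Since $\av{W_I}=|\Sg|\,\av{U_I}$ and $\Om$ does not depend on $z$, this is \eqref{C}.
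\end{proof}

The \qKZ{} equations now follow from Lemma \ref{toqkz}. By Lemma \ref{nabla}, the
functions $(\nabla_1+\dots+\nabla_i)\Psi_P$ are invariant. By Lemma \ref{unique},
the differential equations will follow if the $\Imin$-coordinates of these
functions vanish. Set $\theta_i=\ka\sum_{j\le i}p_j\,\der/\der p_j$ and
$m=\la^{(i)}$. In view of \eqref{row} and $W_{\Imin}=1$, we have to prove that
\begin{equation}\label{seed}
\theta_i\bigl(\Om\av1\bigr)=\Om\,\av{z_1+\dots+z_m+W_{s_m\Imin}}\,,\qquad
i=1,\dots,N\,,
\end{equation}
where the weight function is omitted if $m=0$ or $m=n$.

Suppose that $i=N$ or $\la_{i+1}>0$. Then $\theta_i\Om=0$ and
$\theta_i\Phi=\tau_i\Phi$, so the left-hand side is $\Om\av{\tau_i}$. By
Lemma \ref{Wmin}, so is the right-hand side. This proves (ii) when all $\la_i$ are
positive.

If $\la_{i+1}=0$, the right-hand sides of \eqref{seed} for $i$ and $i+1$ coincide.
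By the next lemma the left-hand sides coincide too, and descending induction on $i$
completes the proof of (ii).

\begin{lem}\label{zero}
If $\la_{j+1}=0$, then $\Om\av1$ does not depend on $p_{j+1}$.
\end{lem}

\begin{proof}
If $\la^{(j)}=0$, neither $\Om$ nor $\Phi$ contains $p_{j+1}$. Otherwise let
$k\le j$ be the largest index with $\la_k>0$. The operator
$\ka\,p_{j+1}\,\der/\der p_{j+1}$ multiplies $\Phi$ by $\tau_{j+1}-\tau_j$, and
$\Om$ by $\delta_{\la_k,1}\,p_{j+1}/p_k$. So we need the equality
\[
\av{\tau_j-\tau_{j+1}}=\delta_{\la_k,1}\,(p_{j+1}/p_k)\,\av1\,.
\]
Lemma \ref{shift} gives $\av A=(p_{j+1}/p_k)\av B$ for every choice of
$u_k,\dots,u_j$. We add these equalities over all choices.

The groups $t^{(k)},\dots,t^{(j+1)}$ have the same size $m$. For a polynomial $g$,
the sum of $g(u_s)/(u_s-y^{(s)})$ over $u_s\in t^{(s)}$ is the coefficient of
$u^{-1}$ in the expansion of $g(u)/(u-t^{(s)})$ at infinity. This coefficient is
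$0$ if $\deg g<m-1$, and is $1$ if $g$ is monic of degree $m-1$. For $s=j$ and
$g=(u-t^{(j+1)})$ it is $\tau_j-\tau_{j+1}$. Summing $A$ over $u_k,\dots,u_j$ in
this order, we get $1$ at each step but the last, and $\tau_j-\tau_{j+1}$ in total.
Summing $B$ in the opposite order, we again get $1$ at each step but the last. At
the last step the numerator has degree $m-\la_k$, and the total is
$\delta_{\la_k,1}$.
\end{proof}

\begin{rem}\label{remJ}
If $P$ is the class of the structure sheaf of the point $J$, then
$\Psi_P=\Psi_J\prod_{J(a)<J(b)}(1-e^{2\pii\,(z_b-z_a)/\ka})$. So $\Psi_J$ also
solves both systems, and it becomes entire after multiplication by this product,
cf.~\cite[Theorem 5.13]{TV}.
\end{rem}

\subsection{Proof of item (iii)}
Let $z$ be generic. Set $q_i=p_{i+1}/p_i$ and $p^{D/\ka}=\prod_ip_i^{D_i/\ka}$. The
residue at $\Si_J-l\ka$ depends on $p$ through the monomial
$p^{D/\ka}|_J\prod_{i,a}q_i^{\,l^{(i)}_a}$. For $l=0$, the factors
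$G(z_a-z_b)$ with both positions in one group $t^{(i)}$ cancel, and
Corollary \ref{schub} gives
\begin{equation}\label{lead}
\Psi_J=p^{D/\ka}|_J\;G_J\,\bigl([J]+O(q)\bigr)\,,\qquad
G_J=\prod_{J(a)<J(b)}G(z_a-z_b)\,.
\end{equation}
Here $O(q)$ is an entire function of $q_1,\dots,q_{N-1}$ vanishing at $q=0$.

By \eqref{X}, the trace of $X_i$ is $\sum_JD_i|_J=\nu_i(z_1+\dots+z_n)$. By
Liouville's formula, the determinant of the solutions $\Psi_J$ is therefore
$\prod_Jp^{D/\ka}|_J$ times a function of $z$, which can be read off from
\eqref{lead} at $q=0$. The matrices $([Y^I]|_J)$ and $(\Oc^I|_J)$ are triangular by
(F1). Hence the determinant in (iii) equals
\[
\prod_J\,\bigl(p^{D/\ka}|_J\cdot G_J\cdot[Y^J]|_J\cdot(\Oc^J)_J\bigr)\,.
\]
Fix $a<b$ and put $x=z_a-z_b$. Each of the $\nu$ words with $J(a)<J(b)$ contributes
$G(x)$. Each of the $\nu$ words with $J(a)>J(b)$ contributes
$-x\,G(-x)\,(1-e^{2\pii\,x/\ka})$. By \eqref{G}, the product of these two factors
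is $-2\pii\,\ka\,e^{\pii\,x/\ka}$. This proves \eqref{det} for generic $z$, and by
(i) for all $z$.

The expression \eqref{det} never vanishes. This gives the statements about the
basis and injectivity. At $z=0$ the function $\Psi_P$ depends only on the image of
$P$ in $K(\F)=K_T(\F)/(\zd_1-1,\dots,\zd_n-1)$, where the $\Oc^I$ form a basis.
Theorem \ref{main} is proved.\qed

\smallskip
Since the joint system \eqref{qde}, \eqref{qkz} has an invertible matrix solution,
it is compatible. This is \cite[Theorem 6.16]{TV}.

\subsection{Levelt fundamental solution}
The Gamma theorem \cite[Proposition 6.23]{TV} is a restatement of \eqref{lead}. For
generic $z$, define an operator $S(z;q)$ on $V$ by the formula
$\Psi_J=p^{D/\ka}|_J\,G_J\,S[J]$. Let $\ch P$ be the class with restrictions $P_J$.
Let $\widehat\Gamma=\prod_xG(\ka+x)$, where $x$ runs over the Chern roots of the
tangent bundle of $\F$. These classes, as well as $p^{D/\ka}$, act by ordinary
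multiplication.

\begin{cor}
The operator $S$ is entire in $q$, equals the identity at $q=0$, and is holomorphic
in $z$ outside the hyperplanes $z_a-z_b\in\ka\Z_{\ne0}$. The operator $S\,p^{D/\ka}$
is a fundamental solution of \eqref{qde}, and
\[
\Psi_P=S\,p^{D/\ka}\bigl(\widehat\Gamma\,\ch P\bigr)\,.
\]
\end{cor}

\begin{proof}
Since $G(\ka+x)/x=G(x)$, the localization formula gives
$\widehat\Gamma\ch P=\sum_JP_J\,G_J\,[J]$. For generic $z$, all claims now follow
from \eqref{lead} and Remark \ref{remJ}. Outside the given hyperplanes, the classes
$p^{D/\ka}\,\widehat\Gamma\ch\Oc^I$ are holomorphic symmetric functions of Chern
roots, so their coordinates are holomorphic in $z$. Their determinant is the
nowhere vanishing function \eqref{det}, as computed above. The operator $S$ takes
them to the entire functions $\Psi_{\Oc^I}$. Hence $S$ is holomorphic there, and
the other claims extend by continuity.
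\end{proof}

\begin{thebibliography}{MNS}

\bibitem[CMP]{CMP} P.-E.\,Chaput, L.\,Manivel, N.\,Perrin, \emph{Affine symmetries
of the equivariant quantum cohomology ring of rational homogeneous spaces},
Math. Res. Lett. {\bf16} (2009), 7--21.

\bibitem[Ch]{Ch} C.\,H.\,Chow, \emph{The $D_\hbar$-module mirror conjecture for
flag varieties}, arXiv:2311.15523.

\bibitem[CV]{CV} G.\,Cotti, A.\,Varchenko, \emph{On the Satake correspondence for
the equivariant quantum differential equations and qKZ difference equations of
Grassmannians}, arXiv:2409.09657.

\bibitem[DZ]{DZ} P.\,Di Francesco, P.\,Zinn-Justin, \emph{Quantum
Knizhnik--Zamolodchikov equation, generalized Razumov--Stroganov sum rules and
extended Joseph polynomials}, J. Phys. A {\bf38} (2005), L815--L822.

\bibitem[FR]{FR} I.\,Frenkel, N.\,Reshetikhin, \emph{Quantum affine algebras and
holonomic difference equations}, Comm. Math. Phys. {\bf146} (1992), 1--60.

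\bibitem[Gi]{Gi} A.\,Givental, \emph{Stationary phase integrals, quantum Toda
lattices, flag manifolds and the mirror conjecture}, Amer. Math. Soc. Transl.
Ser. 2, {\bf180} (1997), 103--115.

\bibitem[GMP]{GMP} E.\,Gonz\'alez, C.\,Y.\,Mak, D.\,Pomerleano, \emph{Affine
nil-Hecke algebras and quantum cohomology}, arXiv:2202.05785.

\bibitem[GK]{GK} V.\,Gorbounov, C.\,Korff, \emph{Equivariant quantum cohomology and
Yang--Baxter algebras}, arXiv:1402.2907.

\bibitem[KT]{KT} M.\,Kasatani, Y.\,Takeyama, \emph{The quantum
Knizhnik--Zamolodchikov equation and non-symmetric Macdonald polynomials},
arXiv:math/0608773.

\bibitem[KK]{KK} B.\,Kostant, S.\,Kumar, \emph{$T$-equivariant $K$-theory of
generalized flag varieties}, J. Differential Geom. {\bf32} (1990), 549--603.

\bibitem[Mi]{Mi} L.\,C.\,Mihalcea, \emph{On equivariant quantum cohomology of
homogeneous spaces: Chevalley formulae and algorithms}, Duke Math. J. {\bf140}
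(2007), 321--350; arXiv:math/0501213.

\bibitem[MNS]{MNS} L.\,C.\,Mihalcea, H.\,Naruse, C.\,Su, \emph{Left
Demazure--Lusztig operators on equivariant (quantum) cohomology and $K$-theory},
Int. Math. Res. Not. (2022); arXiv:2008.12670.

\bibitem[Po]{Po} A.\,Postnikov, \emph{Symmetries of Gromov--Witten invariants},
arXiv:math/0009174.

\bibitem[Sm]{Sm} F.\,A.\,Smirnov, \emph{Form factors in completely integrable
models of quantum field theory}, World Scientific, 1992.

\bibitem[Ta]{Ta} S.\,Tamagni, \emph{Nonabelian shift operators and shifted
Yangians}, arXiv:2412.17906.

\bibitem[TV]{TV} V.\,Tarasov, A.\,Varchenko, \emph{Landau--Ginzburg mirror, quantum
differential equations and qKZ difference equations for a partial flag variety},
J. Geom. Phys. {\bf184} (2023), 104711; arXiv:2203.03039.

\bibitem[TV1]{TV1} V.\,Tarasov, A.\,Varchenko, \emph{Jackson integral
representations for solutions to the quantized Knizhnik--Zamolodchikov equation},
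St. Petersburg Math. J. {\bf6} (1995), 275--313.

\bibitem[TV2]{TV2} V.\,Tarasov, A.\,Varchenko, \emph{$q$-Hypergeometric solutions
of quantum differential equations, quantum Pieri rules, and Gamma theorem},
J. Geom. Phys. {\bf142} (2019), 179--212; arXiv:1710.03177.

\end{thebibliography}

\end{document}
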